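\documentclass[12pt, reqno]{amsart}

\usepackage[body={6.3in,9.3in}]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\ee{\mathrm{e}}
\def\one{\mathbf{1}}

\theoremstyle{plain} \newtheorem{lem}{Lemma}
\theoremstyle{plain} \newtheorem{prop}[lem]{Proposition}
\theoremstyle{plain} \newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}\newtheorem{ex}[lem]{Example}

\begin{document}

\title{Tropical Eigenvectors in Linear Expected Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parametric algorithm of Karp and Orlin finds the tropical eigenvalue of a
matrix by following a line through the cones of linearity of the eigenpair map.
Young, Tarjan and Orlin conjectured in 1991 that on random digraphs with $n$
vertices and $m$ edges it takes expected time $O(m+n\log n)$. We prove this for
binomial random digraphs whose mean degree is bounded away from one. We also
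obtain a nearly linear bound for Gaussian perturbations of dense and of
skew-symmetric matrices.
\end{abstract}

\maketitle

\section{Introduction}

Problems in scheduling, circuit timing and statistical ranking call for solving
the tropical eigenvalue equation
\[
\max_j \,(a_{ij}+z_j) \,=\, \lambda+z_i \qquad \hbox{for } i \in [n]=\{1,\ldots,n\}.
\]
We allow entries $-\infty$, and we regard the $m$ finite entries of $A=(a_{ij})$
as the edges of a digraph with \emph{costs} $c_{ij}=-a_{ij}$. The largest
eigenvalue is $\lambda=-\mu$, where $\mu$ is the minimum mean cost of a cycle.
We set $\mu=\infty$ if there is no cycle. Sturmfels and Tran \cite{ST} showed
that the eigenpair is linear on the cones of a decomposition of matrix space.
These cones are indexed by the connected functions on $[n]$, so there are more
than exponentially many. This article asks how many of them one has to visit in
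order to find the eigenpair.

The \emph{parametric algorithm} of Karp and Orlin \cite{KO} walks through such
cones along a line. It raises a parameter $t$ from $-\infty$ to $\mu$ and
maintains the numbers
\[
x_v(t)\,=\,\max\,\bigl\{\, t\,|P|-c(P) \,:\, P \hbox{ is a path starting at } v\,\bigr\}.
\]
Here $|P|$ is the number of edges of $P$, possibly zero, and $c(P)$ is their
total cost. Each $x_v$ is convex and piecewise linear. Let $N_v$ be its number
of breakpoints in $(-\infty,\mu)$. In the implementation of Young, Tarjan and
Orlin \cite{YTO}, the running time on generic input is
\begin{equation}\label{eq:time}
O\Bigl(\,\sum_{v=1}^n\,(1+N_v)\,(\deg v+\log n)\Bigr).
\end{equation}
Since $N_v<n$, this is $O(nm+n^2\log n)$ in the worst case. On the basis of
experiments, they conjectured that on random graphs the algorithm is faster by a
factor of $n$, so that it takes expected time $O(m+n\log n)$. Our main result
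confirms this.

\begin{thm}\label{thm:main}
Fix $\varepsilon>0$ and a bounded nonincreasing probability density $f_0$ on
$(0,\infty)$, such as the uniform or the exponential density. There is a
constant $C$ with the following property. Let each edge be present independently
with probability $p$, where $|np-1|\geq\varepsilon$, and let the edges have
independent costs with density $f_0$. Then
\[
\E\, N_v\,\leq\, C \qquad \hbox{for every vertex } v.
\]
Hence the parametric algorithm visits $O(n)$ cones in expectation, and it yields
$\lambda$ and an eigenvector in expected time $O(n^2p+n\log n)$.
\end{thm}

For $np\geq\log n$ this is proportional to the size of the input. The only
densities left out are those in the window $np\to1$ where the giant strong
component is born. For the standard model of a dense random matrix, the
constants are small and valid for every $n$.

\begin{thm}\label{thm:exp}
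Let the $n^2$ costs be independent exponential variables of mean one. The
expected number of walls that the parametric algorithm meets is at most $n$, and
\[
\E\, N_v\,\leq\, 3\sqrt{\ee}\,<\,5 .
\]
\end{thm}

The algorithm is among the fastest in practice \cite{Das,GGTW}, but we know of
no earlier analysis of its average running time. Mathieu and Wilson \cite{MW}
took up the study of the optimal cycle in a random network as a step towards the
conjecture. Ding, Sun and Wilson \cite{DSW}, with the same motivation, showed
that with probability bounded away from zero this cycle has length of order
$(\log n)^3$. So optimal paths can be long, and the obvious bound of $N_v$ by a
path length is not the right tool. Other algorithms have guarantees of other
kinds. For integer costs there is a randomized scaling algorithm whose time is
linear up to several logarithmic factors \cite{BCF}. Howard's policy iteration
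is exponential in the worst case \cite{ZY}, while variants of it have polynomial
smoothed complexity, even for games \cite{ACL,LS}.

Our proofs rest on two inequalities. In Section \ref{sec:walls} we show, on an
arbitrary graph, that $\E N_v$ is controlled by how far $x_v$ \emph{rises}, no
matter how steep it becomes. The argument studies the threshold at which one
edge enters an optimal solution, a device that is familiar from smoothed
analysis \cite{BV,BCMRR}. In Section \ref{sec:closing} we show that $x_v$ cannot
rise far, because a rising path is soon closed into a cycle. This proves Theorem
\ref{thm:exp}. In a sparse graph the closing edge may be too expensive to exist.
Section \ref{sec:sparse} overcomes this and proves Theorem \ref{thm:main}.

In Section \ref{sec:skew} we turn to arbitrary matrices with Gaussian noise.
Theorem \ref{thm:smooth} bounds the running time in terms of the diameter of the
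graph. It covers the skew-symmetric matrices that arise in pairwise comparison
ranking \cite{EvdD,ST}.

\section{The Parametric Algorithm and Its Walls}\label{sec:walls}

We begin with the algorithm, and we then prove the first inequality. Paths and
cycles are simple and directed, and a loop is a cycle. The \emph{gain} of a walk
$P$ at time $t$ is $\ell_P(t)=t|P|-c(P)$. Let $P_v(t)$ be a path that attains
$x_v(t)$, and put $d_v(t)=|P_v(t)|$. Let $x_{vu}(t)$ be the largest gain of a
path from $v$ to $u$, and let $d_{vu}(t)$ be the number of edges of such a path.
Our costs will always have densities. Then, almost surely, these paths are
unique for all but finitely many $t$, and $x_v'=d_v$ and $x_{vu}'=d_{vu}$.
Almost surely there is also at most one \emph{critical cycle}, that is, a cycle
of mean cost $\mu$.

For $t\leq\mu$ no closed walk has positive gain. Hence subpaths of optimal paths
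are optimal, and $x(t)$ is the least solution of
\begin{equation}\label{eq:bellman}
x_i \,=\, \max\bigl(\,0,\ \max_j\,(x_j+t-c_{ij})\,\bigr)
\qquad \hbox{for } i\in[n].
\end{equation}
This is an eigenvalue equation. Give each edge the weight $t-c_{ij}$, and adjoin
a vertex $0$ that receives an edge of weight zero from every vertex, itself
included. For $t<\mu$, the bordered matrix has eigenvalue $0$ and eigenvector
$(0,x(t))$. Its type in the sense of \cite{ST} is the connected function $\phi$
that sends $i$ to its successor on $P_i(t)$, or to $0$ if $d_i(t)=0$. As $t$
grows, the bordered matrix moves along a line.

The line reaches a wall of the cone of $\phi$ when an edge $(i,j)$ outside
$\phi$ attains the maximum in (\ref{eq:bellman}). Almost surely this happens for
one edge at a time. Let $S$ be the set of vertices whose path contains $i$. If
$j\notin S$, the algorithm \emph{pivots}: it sets $\phi(i)=j$ and enters the
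next cone. The functions that have a breakpoint at this time are the $x_v$ with
$v\in S$. If $j\in S$, then $(i,j)$ closes a cycle of gain zero, so $t=\mu$ and
the algorithm stops. At this last wall the bordered matrix has two disjoint
critical cycles, the situation in which the cones fail to form a fan
\cite[\S 3]{ST}.

The implementation in \cite{YTO}, where all edges are reversed, keeps the
vertices in a Fibonacci heap. The key of a vertex is the next time at which one
of its outgoing edges would attain the maximum. After a pivot, each $v\in S$ has
its key recomputed, in amortized time $O(\deg v+\log n)$. Each edge into $S$ may
decrease another key, in amortized time $O(1)$. This gives (\ref{eq:time}). At
the end, the reduced costs $c_{ij}-\mu+x_i(\mu)-x_j(\mu)$ are nonnegative. One
run of Dijkstra's algorithm then finds the eigenvector $(x_{vu}(\mu))_{v\in[n]}$,
where $u$ is a vertex of the critical cycle, within the same time bound.

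\begin{ex}
Let $n=3$, with three edges of costs $c_{12}=1$, $c_{23}=2$ and $c_{31}=9$. For
$t\leq\mu=4$ we have
\[
x_1=\max(0,\,t-1,\,2t-3),\qquad x_2=\max(0,\,t-2),\qquad x_3=0 .
\]
The line meets walls at $t=1,2,4$, and $(N_1,N_2,N_3)=(2,1,0)$. In the same way,
a path $1\to2\to\cdots\to n$ with increasing costs has $N_v=n-v$. If all other
costs are large and finite, then (\ref{eq:time}) is of order $n^3$. \qed
\end{ex}

We now fix the graph and the vertex $v$, and we let the costs vary. The set
$\mathcal{D}=\{(t,c): t<\mu(c)\}$ is an open convex polyhedron. Each of its
facets lies in a hyperplane $\ell_\gamma=0$, where $\gamma$ is a cycle. The
function $x_v$ subdivides $\mathcal{D}$ into cells of linearity. Two adjacent
cells, with optimal paths $P$ and $P'$, meet in a \emph{wall of $x_v$}, which
lies in the hyperplane $\ell_P-\ell_{P'}=0$.

On a hyperplane $\{\Lambda=0\}$, let $\omega$ be surface measure divided by
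$|\nabla\Lambda|$. Let $s$ be any coordinate, and let $h\geq0$ be a function on
the hyperplane. The formula for the area of a projection says that
\begin{equation}\label{eq:proj}
\int h\,|\partial_s\Lambda|\,d\omega \;=\;
\int h \;\, d(\hbox{coordinates other than } s).
\end{equation}
On the right, the hyperplane is parametrized by the other coordinates, and the
integral is zero if $\partial_s\Lambda=0$. Let $\rho$ be the joint density of
the costs. Taking $s=t$, we get
\begin{equation}\label{eq:count}
\E\,N_v\,=\sum_{\rm walls}\int \rho\;\bigl|\,|P|-|P'|\,\bigr|\,d\omega
\qquad\hbox{and}\qquad
\sum_{\rm facets}\int\rho\;|\gamma|\,d\omega\,=\,\P(\mu<\infty).
\end{equation}
The idea is to evaluate the first sum along the cost coordinates instead. Write
$N_v(T)$ for the number of breakpoints of $x_v$ below $\min(\mu,T)$.

\begin{prop}\label{prop:rise}
On any digraph, let the costs be independent, with nonincreasing densities $f_e$
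on $(0,\infty)$. Then, for every $T\in(0,\infty]$,
\[
\E\,N_v(T)\;\leq\;1+\E\int_0^{\min(\mu,T)}\frac{d_v(t)}{t}\,dt .
\]
\end{prop}

\begin{proof}
There are no breakpoints at $t\leq0$, so we restrict all integrals to $0<t<T$.
On a wall we have $t\,(|P|-|P'|)=c(P)-c(P')$. Since costs are positive,
\[
\bigl|\,|P|-|P'|\,\bigr|\;\leq\;
\sum_e\,\frac{c_e}{t}\,\bigl|\partial_{c_e}(\ell_P-\ell_{P'})\bigr| .
\]
We insert this into (\ref{eq:count}) and apply (\ref{eq:proj}) with $s=c_e$ to
the term indexed by $e$.

Fix $t$ and all costs other than $c_e$. The resulting line meets $\mathcal{D}$,
if at all, in an interval $(\alpha,\infty)$. It crosses at most one wall of
$x_v$, say at $c_e=\beta$, and then $e\in P_v(t)$ for $\alpha<c_e<\beta$. This
crossing contributes $\beta f_e(\beta)/t$, which vanishes unless $\beta>0$. Put
$\alpha_+=\max(\alpha,0)$. As $f_e$ is nonincreasing,
\begin{equation}\label{eq:oneline}
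\beta f_e(\beta)\;\leq\;\alpha_+f_e(\alpha_+)+\int_{\alpha_+}^{\beta}f_e(s)\,ds ,
\end{equation}
where the first term on the right is zero if $\alpha\leq0$.

We divide by $t$, integrate over $t$ and the other costs, and sum over $e$. The
last term of (\ref{eq:oneline}) yields at most
\[
\int_0^T\sum_e\P\bigl(t<\mu,\ e\in P_v(t)\bigr)\,\frac{dt}{t}
\;=\;\E\int_0^{\min(\mu,T)}\frac{d_v(t)}{t}\,dt .
\]
The first term is evaluated at a point of a facet of $\mathcal{D}$. Using
(\ref{eq:proj}) in the other direction, we see that it yields at most
$\sum_{\rm facets}\int\rho\sum_{e\in\gamma}(c_e/t)\,d\omega$. On the facet we
have $c(\gamma)=t|\gamma|$, so this is at most $1$ by (\ref{eq:count}).
\end{proof}

\section{Closing a Cycle}\label{sec:closing}

Away from $t=0$, the integral in Proposition \ref{prop:rise} is bounded by a
multiple of $x_v(\mu)$. To estimate it, we use that the algorithm stops only
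once.

In this section the $n^2$ costs are independent and identically distributed in
$(0,\infty]$, where $\infty$ means that the edge is absent. They have density
$f$ on $(0,\infty)$, and
\[
r(y)\,=\,f(y)/\P(c_e>y)\,\geq\, f(y)
\]
is their hazard rate. We set $r(y)=0$ wherever $f(y)=0$, and in particular for
$y\leq 0$.

\begin{lem}\label{lem:close}
The following two inequalities hold:
\begin{align}
\E\int_0^\mu\ \sum_{v,u}\ r\bigl(t+x_{vu}(t)\bigr)\,dt&\;\leq\;1,
\label{eq:closeA}\\
\E\int_0^\mu\ \sum_v\sum_{u\in P_v(t)}\bigl(d_{vu}(t)+1\bigr)\,
r\bigl(t+x_{vu}(t)\bigr)\,dt&\;\leq\;1 .\label{eq:closeB}
\end{align}
\end{lem}

\begin{proof}
Fix $e=(u,v)$ and condition on all costs other than $c_e$. A path that starts at
$v$ does not use $e$, so $P_v(t)$ and $y(t)=t+x_{vu}(t)$ are now determined. We
may assume that there is a path from $v$ to $u$. Then $y$ is strictly
increasing, with derivative $d_{vu}+1$. Let $\mu_e$ be the minimum cycle mean of
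the graph without $e$. We have $t<\mu$ if and only if $t<\mu_e$ and $c_e>y(t)$.
The edge $e$ lies on the critical cycle $\gamma$ if and only if $c_e=y(t)$ for
some $t<\mu_e$, and in that case $\mu=t$ and $|\gamma|=y'(t)$. Hence, for any
function $h(t)\geq0$ determined by the other costs,
\[
\E\int_0^\mu h\,y'\,r(y)\,dt\;\leq\;\int_0^{\mu_e}h\,y'f(y)\,dt
\;=\;\E\bigl[\,h(\mu)\,\one\{e\in\gamma\}\bigr].
\]
Taking $h=1/y'$ and summing over $e$ gives (\ref{eq:closeA}).

For (\ref{eq:closeB}) we take $h(t)=\one\{u\in P_v(t)\}$. We must show that,
almost surely, at most one edge $(u,v)$ of $\gamma$ satisfies $u\in P_v(\mu)$.
For such an edge, $P_v(\mu)$ runs around $\gamma$ from $v$ to $u$. It then
continues along an optimal path $Q$ from $u$ that has no other vertex on
$\gamma$. Suppose that a second edge gives $u'$ and $Q'$, and let $R$ be the arc
of $\gamma$ from $u$ to $u'$. Since $\gamma$ has gain zero at time $\mu$, all
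its edges attain the maximum in (\ref{eq:bellman}). Therefore
\[
\ell_Q(\mu)\,=\,\ell_R(\mu)+\ell_{Q'}(\mu),\qquad\hbox{where } \mu=c(\gamma)/|\gamma| .
\]
This linear relation among the costs is nontrivial, because the coefficient of
an edge in $R$ differs by one from that of an edge in $\gamma\setminus R$. So it
holds with probability zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Here $r=1$ on $(0,\infty)$. In (\ref{eq:closeB}) we keep only the last vertex
$u$ of each path $P_v(t)$. This gives
\begin{equation}\label{eq:total}
\E\,\sum_v\bigl(\mu+x_v(\mu)\bigr)\;=\;\E\int_0^\mu\sum_v\,(1+d_v)\,dt\;\leq\;1 .
\end{equation}

We first count walls. Fix $e=(i,j)$, and let $\bar x$ and $\bar d$ refer to the
graph without $e$. For $t<\mu_e$ put $y(t)=t+\bar x_j(t)-\bar x_i(t)$. Each wall
due to $e$ is a time at which $y$ crosses the level $c_e$ upwards. Given the
other costs, the expected number of such crossings is
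\[
\int_0^{\mu_e}\max(y',0)\,f(y)\,dt\;\leq\;
\int_0^{\mu_e}(1+\bar d_j)\;\P\bigl(c_e>y(t)\bigr)\,dt .
\]
If $c_e>y(t)$, then $t<\mu$ and $\bar x(t)=x(t)$. So the expected number of
walls due to $e$ is at most $\E\int_0^\mu(1+d_j)\,dt$. Summing over $i$ and $j$
and using (\ref{eq:total}), we get at most $n$.

Next we bound $\E N_v$. For $t<\mu$, every terminal segment of $P_v(t)$ has
nonnegative gain. The polytope
$\{c\in\R^k_{\geq0}: c_1+\cdots+c_j\leq jt \hbox{ for } j\leq k\}$ has volume
$(k+1)^{k-1}t^k/k!$; see \cite{SP}. At most $n^k$ paths with $k$ edges start at
$v$, and $f\leq1$. Hence, for $s=1/(2\sqrt{\ee})$,
\[
\E\int_0^{\min(\mu,\,s/n)}\frac{d_v(t)}{t}\,dt\;\leq\;
\sum_{k\geq1}\frac{(k+1)^{k-1}}{k!}\,s^k\;=\;\sqrt{\ee}-1 .
\]
Indeed, the series equals $\ee^{b}-1$, where $b=1/2$ is the smaller root of
$b=s\ee^b$. The rest of the integral in Proposition \ref{prop:rise} is at most
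$(n/s)\,x_v(\mu)$. By (\ref{eq:total}) and symmetry, its expectation is at most
$1/s$. Altogether, $\E N_v\leq1+(\sqrt{\ee}-1)+2\sqrt{\ee}$.
\end{proof}

\section{Sparse Matrices}\label{sec:sparse}

We now prove Theorem \ref{thm:main}. Put $L=np$. If $L\leq1-\varepsilon$, then
$N_v$ is at most the number of paths from $v$ with at least one edge, so
$\E N_v\leq\sum_{k\geq1}L^k\leq1/\varepsilon$. From now on, let
$L\geq L_0=1+\varepsilon$. Since $N_v<n$, we may assume that $n$ is large. The
letters $C$ and $\kappa$ stand for positive constants that depend only on
$\varepsilon$ and $f_0$, and that may change from line to line.

We multiply all costs by $L$, which does not affect $N_v$. The costs then have
density $f=\nu/n$, where $\nu(y)=f_0(y/L)$. The function $\nu$ is nonincreasing
and has integral $L$. Writing $\nu_0(y)=f_0(y/L_0)$, we have
$\nu_0\leq\nu\leq\sup f_0$.

The function $-\theta^{-1}\log\int \ee^{-\theta y}\nu(y)\,dy$ tends to $-\infty$
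as $\theta\to0$. It is positive for large $\theta$ and tends to $0$. Let $t_*$
be its maximum, and from now on let $\theta$ be the point where this is
attained. Then
\[
g(y)\,=\,\ee^{\theta(t_*-y)}\,\nu(y)
\]
is a probability density with mean $t_*$. The two bounds on $\nu$ confine
$\theta$ and $t_*$ to a compact subset of $(0,\infty)$. So the densities $g$ are
uniformly bounded and have uniformly exponential tails, and the central limit
theorem applies to them uniformly in $L$. We set
\[
t_1\,=\,t_*+\delta,\qquad \delta\,=\,K/\log^2n,\qquad \tau\,=\,\min(\mu,t_1),
\]
where the constant $K$ is chosen in Lemma \ref{lem:cycle}. A nonincreasing
probability density is positive up to twice its mean. We apply this for $L=L_0$,
where $t_*$ is largest and $\nu$ is smallest, and we obtain
\begin{equation}\label{eq:nu}
r(y)\,\geq\,\kappa/n\qquad\hbox{for } 0<y\leq t_1 .
\end{equation}

Let $Y_1,Y_2,\ldots$ be independent with density $g$, and put
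$S_j=\sum_{l\leq j}(t-Y_l)$. Consider $k$ distinct edges of the complete
digraph, in a given order. The probability that they are present and that their
partial gains at time $t$ lie in a set $\mathcal{S}\subset\R^k$ equals
\begin{equation}\label{eq:tilt}
n^{-k}\,\ee^{\theta(t-t_*)k}\;
\E\bigl[\,\ee^{-\theta S_k}\,\one\{(S_1,\ldots,S_k)\in\mathcal{S}\}\bigr].
\end{equation}
In particular, their total gain at time $t_1$ is at least $-w$ with probability
at most $n^{-k}\ee^{\theta\delta k+\theta w}$.

The first two lemmas are rough bounds on $\mu$ and on $x_v$. The first one
counts cycles with confined partial gains, a method used for the complete graph
in \cite{MW}.

\begin{lem}\label{lem:cycle}
If $K$ is large enough, then $\P(\mu>t_1)\leq n^{-2}$.
\end{lem}

\begin{proof}
Let $w=(\log n)/(100\,\theta)$ and $b=\lfloor w^2\rfloor$. Let $k$ be the
smallest multiple of $b$ with $\ee^{\theta\delta k}\geq n^{0.1}$. Call a
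$k$-cycle \emph{good} if, from some starting vertex, its partial gains at time
$t_1$ stay in $[-w,w]$ and its total gain is nonnegative. A good cycle has mean
cost at most $t_1$, and each of its arcs has gain at least $-2w$. Let $X$ be the
number of good cycles.

Over $b$ steps, the drift of the walk $S_j$ is $\delta b=o(w)$. By the
invariance principle, from any point of $[0,w/2]$ the next $b$ steps stay in
$[-w,w]$ and end in $[0,w/2]$ with probability at least $\kappa$. This constant
does not depend on $K$, and neither does the constant in the bound
$k/b\leq1+C(\log n)/K$. So for large $K$ we have $\kappa^{k/b}\geq n^{-0.01}$.
Since $k=O(\log^3n)$, formula (\ref{eq:tilt}) gives
\[
\E X\;\geq\;\frac{n(n-1)\cdots(n-k+1)}{k\,n^k}\;n^{0.1}\,\ee^{-\theta w}\,n^{-0.01}
\;\geq\;n^{0.07}.
\]

Fix a $k$-cycle $\gamma$ and its costs. Let $\gamma'\neq\gamma$ be a $k$-cycle
that shares an edge with $\gamma$. Its edges outside $\gamma$ form $j\geq1$
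maximal arcs, and these determine $\gamma'$. An arc is specified by two
endpoints on $\gamma$, a length $l\leq k$, and $l-1$ inner vertices. Hence the
conditional expected number of good cycles $\gamma'$ of this kind is at most
\begin{equation}\label{eq:overlap}
\ee^{\theta\delta k}\,\sum_{j\geq1}\bigl(k^3\,\ee^{2\theta w}/n\bigr)^j\;\leq\;n^{-0.8}.
\end{equation}

We use Suen's inequality in the form of \cite[Theorem 3]{Jan}. For a sum $X$ of
indicators $I_\alpha$ with a dependency graph $\sim$, it states that
\[
\P(X=0)\;\leq\;\exp\Bigl(-\min\Bigl(\frac{(\E X)^2}{8\Delta_1},\
\frac{\E X}{6\Delta_2},\ \frac{\E X}{2}\Bigr)\Bigr),
\]
where $\Delta_1=\sum_{\{\alpha,\beta\}:\,\alpha\sim\beta}\E I_\alpha I_\beta$
and $\Delta_2=\max_\alpha\sum_{\beta\sim\alpha}\E I_\beta$. By
(\ref{eq:overlap}), we have $\Delta_1\leq n^{-0.8}\,\E X$ and
$\Delta_2\leq n^{-0.8}$. Thus $\P(X=0)\leq\exp(-n^{0.07}/2)$.
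\end{proof}

\begin{lem}\label{lem:height}
With probability $1-O(n^{-2})$, we have $x_v(\tau)\leq C\log n$ for all $v$.
\end{lem}

\begin{proof}
Choose $y_0$ with $\int_0^{y_0}\nu=1+\varepsilon/2$, so that $y_0\leq C$. Call
an edge \emph{cheap} if its cost is at most $y_0$. Let $U$ and $U'$ be disjoint
sets of $s=\lceil C'\log n\rceil$ vertices, where $C'$ is a large constant. We
claim that, with probability at least $1-n^{-4}$, some path of $O(\log n)$ cheap
edges leads from $U$ to $U'$ and uses no edge inside $U$ or inside $U'$.

Explore forwards from $U$ along cheap edges, avoiding $U'$. A generation of size
$s'$ has a binomial number of unused out-neighbors, with mean at least
$(1+\varepsilon/3)s'$. Except with probability $\ee^{-\kappa s'}$, we can take
$\lceil(1+\varepsilon/4)s'\rceil$ of them as the next generation. After
$O(\log n)$ generations the size exceeds $n^{2/3}$, and we stop. Then do the
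same backwards from $U'$, using new vertices. The edges from the last forward
generation to the last backward generation have not been examined. One of them
is cheap, except with probability $\exp(-n^{1/3})$. This proves the claim.

The expected number of pairs of disjoint paths, each with $s$ vertices and
nonnegative gain at time $t_1$, is at most $(n\ee^{\theta\delta s})^2=O(n^2)$.
The event in the claim is independent of the costs on these two paths. So, with
probability $1-O(n^{-2})$, it holds for the vertex sets of every such pair.

Now take a path that attains $x_v(\tau)$, and discard the part before the vertex
where its partial gain is smallest. What remains has gain at least $x_v(\tau)$,
and all its initial and terminal segments have nonnegative gain. No edge has
gain above $t_1$. If the path has fewer than $2s$ vertices, then
$x_v(\tau)\leq2st_1$. Otherwise we join its last $s$ vertices to its first $s$
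vertices by a cheap path. This produces a closed walk of gain at least
$x_v(\tau)-2st_1-C\log n$, and that gain cannot be positive, since
$\tau\leq\mu$.
\end{proof}

The next lemma removes the logarithm on average. We cut each optimal path in
two. The first part can be closed into a cycle by an edge of small cost, and the
second part is short in expectation.

\begin{lem}\label{lem:mean}
There is a constant $\eta>0$ such that, for $w_0=\eta\log n$,
\[
\E\,\sum_v\min\bigl(x_v(\tau),w_0\bigr)\;=\;
\E\int_0^\tau\sum_v d_v(t)\,\one\{x_v(t)\leq w_0\}\,dt\;\leq\;Cn .
\]
\end{lem}

\begin{proof}
Suppose first that $L\geq\log^2n$. Then $r\geq\kappa/n$ on all of
$(0,t_1+w_0]$, and the assertion follows from (\ref{eq:closeB}) by taking $u$ to
be the last vertex of $P_v(t)$. So we may assume that $p\leq(\log^2n)/n$.

Let $0<t<\tau$. Let $u$ be the last vertex on $P_v(t)$ at which the partial gain
is at most zero, and let $B_v$ be the rest of the path, from $u$ on. Every edge
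has gain less than $t$, so
\begin{equation}\label{eq:window}
-t\,<\,x_{vu}(t)\,\leq\,0,\qquad\hbox{and}\qquad d_v(t)\,=\,d_{vu}(t)+|B_v| .
\end{equation}
By (\ref{eq:nu}) and (\ref{eq:closeB}), the terms $d_{vu}(t)$ contribute at most
$Cn$ to the expectation.

It remains to treat the terms $|B_v|$. Call a path a \emph{bridge} if its
partial gains lie between $0$ and its total gain, and the total gain is at most
$w_0+t_1$. If $x_v(t)\leq w_0$, then $B_v$ is a bridge, by the choice of $u$ and
the optimality of $P_v(t)$. Let $\mathcal{E}_{vu}$ be the event that $t<\mu$ and
$-t<x_{vu}(t)\leq0$.

Fix $v$, $u$, and a path $B$ from $u$ with $k$ edges in the complete digraph.
Suppose that $t<\mu$, that $x_v(t)\leq w_0$ and that $B_v=B$. Then $B$ is a
bridge, and $\mathcal{E}_{vu}$ holds in the graph from which the edges of $B$
have been deleted. These two events are independent. The second has probability
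at most $(1-p)^{-k}\,\P(\mathcal{E}_{vu})$, because with probability $(1-p)^k$
the edges of $B$ are absent anyway. Summing over $B$, we obtain
\begin{equation}\label{eq:product}
\E\,\sum_v|B_v|\;\one\{t<\mu,\ x_v(t)\leq w_0\}\;\leq\;
\beta(t)\,\sum_{v,u}\P(\mathcal{E}_{vu}),
\end{equation}
where
\[
\beta(t)\,=\,\sum_{k\geq1}k\,(1-p)^{-k}\,n^k\;
\P(\hbox{a given path with $k$ edges is a bridge}).
\]

Let $w\geq1$. By the Berry--Esseen theorem, the sum of $\lceil Cw^2\rceil$ steps
of the walk $S_j$ lies in any given interval of length $w$ with probability at
most $1/2$, whatever the drift. So the walk stays in $[0,w]$ for $k$ steps with
probability at most $2\ee^{-\kappa k/w^2}$. We sort the bridges by the interval
$[w-1,w]$ that contains their total gain, and we apply (\ref{eq:tilt}). For
$t\leq t_1$ this gives
\[
\beta(t)\;\leq\;2\sum_{w=1}^{\lceil w_0+t_1\rceil}\ee^{-\theta(w-1)}
\sum_{k\geq1}k\,\exp\bigl((2p+\theta\delta-\kappa/w^2)\,k\bigr).
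\]
We have $2p+\theta\delta\leq C/\log^2n$. If $\eta$ is small, this is at most
$\kappa/(2w^2)$ for every $w$ in the sum. Hence
$\beta(t)\leq C\sum_w w^4\ee^{-\theta w}\leq C$.

Finally, (\ref{eq:nu}) and (\ref{eq:closeA}) show that
$\int_0^{t_1}\sum_{v,u}\P(\mathcal{E}_{vu})\,dt\leq Cn$. Integrating
(\ref{eq:product}) over $t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On the event in Lemma \ref{lem:height} we have
$x_v(\tau)\leq C\min(x_v(\tau),w_0)$, and we always have $x_v(\tau)\leq nt_1$.
Lemma \ref{lem:mean} and symmetry therefore give $\E\,x_v(\tau)\leq C$.

Put $t_0=1/(2\ee\sup f_0)$. The expected number of paths from $v$ with $k$ edges
and nonnegative gain at time $t$ is at most
$(kt\sup f_0)^k/k!\leq(t/2t_0)^k$. Hence
\[
\E\int_0^{t_0}\frac{d_v(t)}{t}\,dt\;\leq\;\sum_{k\geq1}2^{-k}\;=\;1 .
\]
We apply Proposition \ref{prop:rise} with $T=t_1$, conditionally on the set of
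edges. Together with Lemma \ref{lem:cycle}, it yields
\[
\E\,N_v\;\leq\;\E\,N_v(t_1)+n\,\P(\mu>t_1)\;\leq\;
2+\frac{\E\,x_v(\tau)}{t_0}+\frac1n\;\leq\;C .
\]

Every pivot is a breakpoint of some $x_v$, so the expected number of cones
visited is $O(n)$. For any $p$, all degrees are $O(np+\log n)$ except with
probability $n^{-3}$, and (\ref{eq:time}) is always $O(n^3)$. So the expected
running time is $O(n^2p+n\log n)$.
\end{proof}

Theorem \ref{thm:main} also holds when loops are excluded. They were used only
for the terms $u=v$ in Lemma \ref{lem:mean}. These terms have $d_{vu}=0$, and
they add at most $nt_1$ to the integral of $\sum_{v,u}\P(\mathcal{E}_{vu})$.

\section{Perturbed and Skew-Symmetric Matrices}\label{sec:skew}

In applications the entries of $A$ are not identically distributed. In pairwise
comparison ranking they are not even independent, since $a_{ji}=-a_{ij}$. A more
realistic input is a fixed matrix that is observed with noise. The method of
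Section \ref{sec:walls} applies to this as well.

\begin{thm}\label{thm:smooth}
Fix a strongly connected digraph on $n\geq3$ vertices with diameter $D$, and
numbers $\bar c_e\in[-1,1]$. Let $c_e=\bar c_e+\sigma Z_e$, where the $Z_e$ are
independent standard Gaussian variables. Then, for an absolute constant $C$ and
every vertex $v$,
\[
\E\,N_v\;\leq\;C\,D\,\Bigl(\frac{\sqrt{\log n}}{\sigma}+\log n\Bigr).
\]
The same bound holds, with $D=1$, if the entries above the diagonal of a
skew-symmetric matrix are perturbed in this way. In particular, for a dense or a
skew-symmetric matrix the parametric algorithm finds the eigenpair in expected
time $O(n^2\sqrt{\log n}/\sigma+n^2\log n)$.
\end{thm}

\begin{proof}
Let $\xi_k$ be the independent costs, with densities $f_k$ and noise variables
$Z_k$. In the first case there is one for each edge. In the second case there is
one for each pair $i<j$. We form $\mathcal{D}$ and the walls of $x_v$ in the
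coordinates $(t,\xi)$, and (\ref{eq:count}) remains valid. Write $\partial_k$
for the derivative in $\xi_k$. A path does not contain two opposite edges, so in
both cases
\[
\partial_k\ell_P\in\{0,\pm1\},\qquad \sum_k|\partial_k\ell_P|=|P|,\qquad
\bigl|\,|P|-|P'|\,\bigr|\;\leq\;\sum_k\bigl(\partial_k(\ell_P-\ell_{P'})\bigr)^2 .
\]
We insert the last inequality into (\ref{eq:count}), and we apply
(\ref{eq:proj}) with $s=\xi_k$ to the term indexed by $k$.

A line in the direction $\xi_k$ meets $\mathcal{D}$ in an interval
$(\alpha,\beta)$. On this interval, $\partial_kx_v$ is a nondecreasing step
function with values in $\{0,\pm1\}$. Each wall on the line contributes $f_k$
times the jump of that function. Integration by parts bounds the total
contribution of the line by
\[
f_k(\alpha)+f_k(\beta)+\int_\alpha^\beta|\partial_kx_v|\;|f_k'|\,d\xi_k ,
\]
where $f_k(\pm\infty)=0$. By (\ref{eq:proj}), the boundary terms add up to at
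most
\[
\sum_{\rm facets}\int\rho\,\sum_k|\partial_k\ell_\gamma|\,d\omega
\;\leq\;\sum_{\rm facets}\int\rho\,|\gamma|\,d\omega\;\leq\;1 .
\]
Moreover, $|f_k'|=f_k\,|Z_k|/\sigma$. With $Z^*=\max_k|Z_k|$, we conclude that
\[
\E\,N_v\;\leq\;1+\frac1\sigma\,\E\Bigl[Z^*\int_{-\infty}^\mu d_v(t)\,dt\Bigr]
\;=\;1+\frac1\sigma\,\E\bigl[Z^*\,x_v(\mu)\bigr].
\]

A path that attains $x_v(\mu)$ can be completed to a closed walk by at most $D$
edges. At time $\mu$ each of them has gain at least $\min c-\max c$, and the
closed walk has gain at most zero. Thus $x_v(\mu)\leq D\,(2+2\sigma Z^*)$. Since
$\E\,(Z^*)^2=O(\log n)$, the bound on $\E N_v$ follows.

For the running time we use (\ref{eq:time}). In the skew-symmetric case we must
check that pivots still occur one at a time. Almost surely $\mu<0$, and for
$t<0$ two opposite edges cannot both attain the maximum in (\ref{eq:bellman}).
So two edges that could enter $\phi$ together have costs that are independent of
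each other and of the costs in $\phi$. Their entry times agree with probability
zero.
\end{proof}

We have seen that a line through the cone decomposition of \cite{ST} typically
meets only linearly many cones, and that each coordinate of the eigenvector
bends only a bounded number of times along the way. Our estimates in Section
\ref{sec:sparse} are not uniform as $np\to1$, because $\theta$ then tends to
zero. It would be interesting to know whether $\E N_v$ stays bounded in that
window, and whether the factor $1/\sigma$ in Theorem \ref{thm:smooth} can be
improved. Finally, in the setting of Theorem \ref{thm:exp}, does $\E N_v$
converge as $n\to\infty$, and what is its limit?

\begin{thebibliography}{99}

\bibitem{ACL}
A.~Asadi, K.~Chatterjee and R.~Luo,
\emph{Algorithms with smoothed polynomial-time complexity for deterministic
discounted-sum and mean-payoff games}, arXiv:2610.14150.

\bibitem{BV}
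R.~Beier and B.~V\"ocking,
\emph{Typical properties of winners and losers in discrete optimization},
SIAM J. Comput. 35 (2006), 855--881.

\bibitem{BCF}
K.~Bringmann, A.~Cassis and N.~Fischer,
\emph{Negative-weight single-source shortest paths in near-linear time: now
faster!}, Proc. FOCS 2023.

\bibitem{BCMRR}
T.~Brunsch, K.~Cornelissen, B.~Manthey, H.~R\"oglin and C.~R\"osner,
\emph{Smoothed analysis of the successive shortest path algorithm},
SIAM J. Comput. 44 (2015), 1798--1819.

\bibitem{Das}
A.~Dasdan,
\emph{Experimental analysis of the fastest optimum cycle ratio and mean
algorithms}, ACM Trans. Des. Autom. Electron. Syst. 9 (2004), 385--418.

\bibitem{DSW}
J.~Ding, N.~Sun and D.~B.~Wilson,
\emph{Supercritical minimum mean-weight cycles}, arXiv:1504.00918.

\bibitem{EvdD}
L.~Elsner and P.~van den Driessche,
\emph{Max-algebra and pairwise comparison matrices},
Linear Algebra Appl. 385 (2004), 47--62.

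\bibitem{GGTW}
L.~Georgiadis, A.~V.~Goldberg, R.~E.~Tarjan and R.~F.~Werneck,
\emph{An experimental study of minimum mean cycle algorithms},
Proc. ALENEX 2009.

\bibitem{Jan}
S.~Janson,
\emph{New versions of Suen's correlation inequality},
Random Structures Algorithms 13 (1998), 467--483.

\bibitem{KO}
R.~M.~Karp and J.~B.~Orlin,
\emph{Parametric shortest path algorithms with an application to cyclic
staffing}, Discrete Appl. Math. 3 (1981), 37--45.

\bibitem{LS}
B.~Loff and M.~Skomra,
\emph{Smoothed analysis of policy iteration and value iteration for
deterministic discounted and mean-payoff games played on any graph},
arXiv:2610.22149.

\bibitem{MW}
C.~Mathieu and D.~B.~Wilson,
\emph{The min mean-weight cycle in a random network}, arXiv:1201.3955.

\bibitem{SP}
R.~P.~Stanley and J.~Pitman,
\emph{A polytope related to empirical distributions, plane trees, parking
functions, and the associahedron}, Discrete Comput. Geom. 27 (2002), 603--634.

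\bibitem{ST}
B.~Sturmfels and N.~M.~Tran,
\emph{Combinatorial types of tropical eigenvectors}, arXiv:1105.5504.

\bibitem{YTO}
N.~E.~Young, R.~E.~Tarjan and J.~B.~Orlin,
\emph{Faster parametric shortest path and minimum-balance algorithms},
Networks 21 (1991), 205--221.

\bibitem{ZY}
H.~Zhong and Y.~Ye,
\emph{Policy iteration is not polynomial for deterministic Markov decision
processes: the price of algorithmic anarchy}, arXiv:2609.40147.

\end{thebibliography}

\end{document}
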